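\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\p}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tra}{{\sf T}}
\DeclareMathOperator{\dist}{dist}
\title{\bf Sharp local and global signed distance properties\\ of the velocity extension level set method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The velocity extension method is designed to keep the level set function of a material interface equal to its signed distance function $d$. Bothe and Soga justified the method for $C^2$ velocity fields and $C^2$ data, in a tube of unspecified width around the interface. We consider velocity fields that are merely $L$-Lipschitz in space. For the equation of Bothe and Soga, the solution starting from $d$ is shown to be a $C^1$ signed distance function near the interface at time $t$ if and only if the reach of the interface is bounded below on $[0,t]$. We estimate the width of the tube from both sides, with an optimal lower bound. For $C^2$ fields and general $C^2$ data we obtain an explicit solution in a tube of explicit width. The tube may shrink exponentially even around a sphere at rest. We then remove the restriction to a tube by adding the source term $L\phi\sqrt{(1-|\nabla\phi|^2)_+}$. For every initial interface, $d$ is the unique viscosity solution of the corrected equation, globally in space and time, and no smaller source term of this form has that property. A variant of the correction turns all initial data comparable to $d$ into the exact signed distance function in finite time.
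\end{abstract}

\section{Introduction}

Consider two immiscible fluids occupying open sets $\Omega^\pm(t)\subset\Omega\subset\R^N$ and separated by an interface $\Sigma(t)$. They are carried by a given velocity field $v$, whose flow map $X$ is defined by
\begin{equation}\label{ODE}
\p_tX(t,s,\xi)=v(t,X(t,s,\xi)),\qquad X(s,s,\xi)=\xi .
\end{equation}
The level set method recovers $\Sigma(t)$ as the zero set of a solution of $\p_tf+v\cdot\nabla f=0$. Normals and curvatures are most reliably computed when $f$ is the signed distance function $d$, but transport by $v$ stretches and compresses the level sets, and the property $|\nabla f|=1$ is lost. Three remedies have been studied rigorously.

{\it Reinitialization methods} go back to Sussman, Smereka and Osher \cite{SSO}, who interrupt the transport in order to solve a corrector equation. Hamamuki and Ntovoris \cite{HN} derived from this procedure a single Hamilton-Jacobi equation with a source term such as $\theta\beta(\phi)(1-|\nabla\phi|)$, where $\beta$ is a smoothed sign function. They proved that {\it its viscosity solution converges to $d$ as $\theta\to\infty$}. This result is global in space and applies to general first-order motions. The function $d$ is obtained in the limit.

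{\it Nonlinear modification methods} add to the transport equation a term that vanishes on the interface and cancels the stretching there. Hamamuki \cite{H} showed that {\it the resulting viscosity solution agrees with a smooth $d$ to first order at the interface}. Bothe, Fricke and Soga \cite{BFS} showed that {\it there is a $C^2$-solution near the interface which preserves $|\nabla\phi|$ on the interface and locally coincides with the viscosity solution}. These solutions differ from $d$ in general.

{\it The velocity extension method} \cite{ZCMO,AS} replaces $v(t,x)$ by the velocity at the point of $\Sigma(t)$ nearest to $x$. Since that point is $x-d\nabla d$, one is led to
\begin{equation}\label{VE1}
\p_t\phi+v(t,x-\phi\nabla\phi)\cdot\nabla\phi=0;
\end{equation}
see \cite{ZCMO} and Gomes and Faugeras \cite{GF}. Delfour and Zol\'esio \cite{DZ} derived an evolution equation of this type for the distance function of sets whose boundary has measure zero. The work closest to ours is that of Bothe and Soga \cite{BS}, who studied \eqref{VE1} and its generalization
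\begin{equation}\label{VE2}
\p_t\phi+v\Big(t,x-\frac{\phi\nabla\phi}{|\nabla\phi|^2}\Big)\cdot\nabla\phi=0
\end{equation}
in a bounded domain of $\R^3$. Their Theorems 2.4, 2.6, 2.8 and 2.9 give the following. {\it Let $v$ be $C^1$ in $(t,x)$ and $C^2$ in $x$, and let the initial data be $C^2$ with nonzero gradient near $\Sigma(0)$. Then \eqref{VE2} has a $C^2$-solution in some time-global tube around the interface, and this solution equals $d$ if it does so initially. After regularization at $\nabla\phi=0$, there is a unique viscosity solution in the whole domain, and it agrees with the $C^2$-solution in a smaller tube.} The tubes come from compactness arguments and an iteration in time, and their width is not estimated.

The strongest form that a justification of the method could take is the following.

\medskip
\noindent{\bf Claim A} (global signed distance property){\bf.} {\it For every Lipschitz velocity field and every initial interface, the viscosity solution starting from $d(0,\cdot)$ equals $d$ in the whole domain for all time.}
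\medskip

\noindent Lipschitz fields are the natural class here, since the velocity gradient of a viscous two-phase flow generally jumps across the interface.

We first determine how much of Claim A holds for the equation of \cite{BS}. Let $L$ be the Lipschitz constant of $v$, let $\tau(t)$ be the reach of the interface, and let $\rho(t)$ be the width of the largest tube in which the viscosity solution is a $C^1$ signed distance function. We prove that
\begin{equation}\label{two}
\inf_{0\le s\le t}e^{-L(t-s)}\tau(s)\ \le\ \rho(t)\ \le\ \inf_{0\le s\le t}e^{L(t-s)}\tau(s).
\end{equation}
If $\nabla v$ is uniformly Lipschitz and $\tau(0)>0$, this gives a tube of width $ce^{-3Lt}$, and the exponent is optimal. For general $C^2$ data and $C^2$ fields we integrate the characteristic system explicitly and obtain the same rate. The lower bound in \eqref{two} is attained by a sphere at rest in a smooth flow. Thus Claim A is false for this equation.

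The obstruction lies at the points with several nearest points on the interface, where $d$ may violate a viscosity inequality. Our main result is that Claim A is true for
\begin{equation}\label{VE3}
\p_t\phi+v\Big(t,x-\frac{\phi\nabla\phi}{\max\{1,|\nabla\phi|^2\}}\Big)\cdot\nabla\phi=L\phi\sqrt{(1-|\nabla\phi|^2)_+},
\end{equation}
which agrees with \eqref{VE1} and \eqref{VE2} wherever $|\nabla\phi|=1$. No regularity of the interface is needed. Source terms depending on $\phi$ and $|\nabla\phi|$ were already used in \cite{HN,BFS}. To our knowledge, it is new that one of them, combined with velocity extension, gives $d$ exactly. We show that the term in \eqref{VE3} is the smallest possible, and that a stronger one creates the signed distance property in finite time.

\section{Main results}

Let $N\ge2$ and let $\Omega\subset\R^N$ be open; $\Omega=\R^N$ is allowed. Throughout the paper we assume:
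\begin{itemize}
\item[(H1)] $v\in C^0([0,\infty)\times\R^N;\R^N)$ and $|v(t,x)-v(t,y)|\le L|x-y|$ with a constant $L>0$.
\item[(H2)] $X(t,s,\Omega)=\Omega$ for all $s,t\ge0$.
\end{itemize}
The fields of \cite{BS} satisfy these hypotheses after the extension in \cite[Lemma 2.7]{BS}. The map $X(t,s,\cdot)$ changes distances by a factor between $e^{-L|t-s|}$ and $e^{L|t-s|}$.

Let $\Omega^\pm(0)$ be any disjoint open subsets of $\Omega$ such that $\Sigma(0):=\Omega\setminus(\Omega^+(0)\cup\Omega^-(0))$ is nonempty. Denote their images under $X(t,0,\cdot)$ by $\Omega^\pm(t)$ and $\Sigma(t)$, and put $Z(t):=\Sigma(t)\cup(\R^N\setminus\Omega)$. The signed distance function is
\[
d(t,x):=\pm\dist(x,Z(t))\quad(x\in\Omega^\pm(t)),\qquad d(t,x):=0\quad(x\in Z(t)).
\]
Thus the wall $\p\Omega$, if present, is counted in the zero set, in accordance with the Dirichlet condition of \cite{BS}. We write $\Sigma_r(t):=\{x\,|\,\dist(x,\Sigma(t))<r\}$, and $B_r(x)$ denotes an open ball.

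Let $\eta:[0,\infty)\to[0,\infty)$ be continuous with $\eta(0)>0$, and let $\omega:[0,\infty)\to\R$ be bounded and continuous. Set $\Lambda:=L+\sup|\omega|$ and
\[
R(p):=\frac{p}{|p|^2+\eta(|p|^2)},\qquad H(t,x,p,u):=v(t,x-uR(p))\cdot p-u\,\omega(|p|).
\]
We study the problem
\begin{equation}\label{HJ}
\left\{\begin{array}{ll}
\p_t\phi+H(t,x,\nabla\phi,\phi)=0&\mbox{in }(0,\infty)\times\Omega,\\
\phi(0,\cdot)=\phi^0&\mbox{on }\bar\Omega,\\
\phi=0&\mbox{on }[0,\infty)\times\p\Omega.
\end{array}\right.
\end{equation}
Here $\phi^0\in C^0(\bar\Omega)$ is always positive on $\Omega^+(0)$, negative on $\Omega^-(0)$ and zero elsewhere. A {\it viscosity solution} of \eqref{HJ} is a function in $C^0([0,\infty)\times\bar\Omega)$ that satisfies the PDE in the viscosity sense \cite{CIL} and the other two conditions pointwise. No growth condition is imposed. The following extension of \cite[Theorem 2.8]{BS} is proved in the Appendix by standard arguments.

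\begin{Prop}\label{wp}
For every viscosity solution $\phi$ of \eqref{HJ}, the value $\phi(t,X(t,0,\xi))$ lies between $e^{-\Lambda t}\phi^0(\xi)$ and $e^{\Lambda t}\phi^0(\xi)$. In particular, $\phi$ and $d$ have the same sign. If $\Omega$ is bounded, there is exactly one viscosity solution.
\end{Prop}

We begin with the equation of \cite{BS}, which is covered by the hypothesis
\begin{itemize}
\item[(H3)] $\Omega$ is bounded, $\Sigma(0)$ is compact, $\omega\equiv0$, and $\eta=0$ on $[r_*,\infty)$ for some $r_*>0$.
\end{itemize}
Under (H3), $\phi$ denotes the viscosity solution of \eqref{HJ}. Let $\tau(t)$ be the largest $r\ge0$ such that each $y\in\Sigma(t)$ has a unit vector $\nu$ with
\begin{equation}\label{balls}
B_r(y+r\nu)\subset\Omega^+(t),\qquad B_r(y-r\nu)\subset\Omega^-(t).
\end{equation}
For a hypersurface separating the phases, this is the reach of Federer \cite{Fed}, limited by the wall. Define
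\[
\rho(t):=\sup\{r\ge0\,|\,\Sigma_r(t)\subset\Omega,\ \phi(t,\cdot)\mbox{ is $C^1$ with $|\nabla\phi(t,\cdot)|\equiv1$ on }\Sigma_r(t)\}.
\]

\begin{Thm}\label{tube}
Assume {\rm(H3)} with $r_*\le1/4$.
\begin{itemize}
\item[\rm(i)] Let $T,c>0$ satisfy $ce^{-Lt}\le\tau(t)$ on $[0,T]$, and let $\phi^0=d(0,\cdot)$ on $\Sigma_c(0)$. Then $\phi=d$ on
\begin{equation}\label{Thetac}
\Theta_{c,T}:=\{(t,x)\,|\,0\le t\le T,\ \dist(x,\Sigma(t))<ce^{-Lt}\},
\end{equation}
and $\phi$ is a $C^1$-solution of \eqref{VE1} there.
\item[\rm(ii)] If $|\phi^0|\le|d(0,\cdot)|$, then $\rho(t)\le e^{L(t-s)}\tau(s)$ for $0\le s\le t$.
\end{itemize}
In particular, for $\phi^0=d(0,\cdot)$ and $t>0$, the estimate \eqref{two} holds, and $\rho(t)>0$ if and only if $\inf_{[0,t]}\tau>0$.
\end{Thm}

\noindent The condition $r_*\le1/4$ is the one imposed in \cite[Theorem 2.9]{BS} when $|\nabla\phi^0|=1$. For smoother fields the width can be computed from the data. We use the hypothesis
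\begin{itemize}
\item[(H4)] $\nabla v$ exists and is continuous on $[0,\infty)\times\Omega$. There are $k_0>0$ with $k_0\tau(0)\ge1$ and a continuous function $M\ge0$ such that, with $U:=\Sigma_{1/k_0}(0)$,
\[
|v(t,z)-v(t,y)-\nabla v(t,y)(z-y)|\le\tfrac12M(t)|z-y|^2
\]
for all $t\ge0$, $y\in X(t,0,U)$ and $z\in\bar\Omega$.
\end{itemize}
The inequality holds if $\nabla v(t,\cdot)$ is $M(t)$-Lipschitz on $\R^N$. Under the hypotheses of \cite{BS}, a function $M$ exists for every large $k_0$. Indeed, $\bar U$ is then a compact subset of $\Omega$, and one uses Taylor's formula for $z$ near $y$ and (H1) for the other $z$. Put
\begin{equation}\label{k}
k(t):=k_0e^{3Lt}+\int_0^te^{3L(t-s)}M(s)\,{\rm d}s .
\end{equation}

\begin{Thm}\label{smooth}
Assume {\rm(H3)} and {\rm(H4)}.
\begin{itemize}
\item[\rm(i)] We have $\tau(t)\ge1/k(t)$. If $r_*\le1/4$ and $\phi^0=d(0,\cdot)$ on $U$, then $\phi(t,\cdot)=d(t,\cdot)$ on $\Sigma_{1/k(t)}(t)$ for all $t\ge0$.
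\item[\rm(ii)] Let $\nabla^2v$ exist and be continuous on $[0,\infty)\times\Omega$. Let $\phi^0\in C^2(U)$ satisfy
\[
0<a_-\le|\nabla\phi^0|\le a_+,\qquad|\nabla^2\phi^0|\le k_0|\nabla\phi^0|\quad\mbox{on }U.
\]
Then \eqref{VE2} has a classical solution $\psi$ with initial data $\phi^0$ on
\[
\Theta:=\Big\{(t,x)\,\Big|\,t\ge0,\ \dist(x,\Sigma(t))<\frac1{18k(t)}\Big\},
\]
given parametrically by \eqref{formula} below. The functions $\psi$ and $\nabla\psi$ are $C^1$, and $\psi$ is $C^2$ if $v$ is $C^1$ on $[0,\infty)\times\Omega$. Moreover, $\psi$ has the sign of $d$, each value of $|\nabla\psi|$ is a value of $|\nabla\phi^0|$ on $U$, and $|\nabla^2\psi|\le3k(t)|\nabla\psi|$. If $2\sqrt{r_*}\le a_-$, then
\[
\phi(t,x)=\psi(t,x)\quad\mbox{whenever }\dist(x,\Sigma(t))<\frac{a_-}{27a_+k(t)} .
\]
\end{itemize}
\end{Thm}

\noindent Matrix norms are operator norms. Part (ii) applies to all data of \cite[Theorems 2.6 and 2.9]{BS} once $k_0$ is large. The next statement shows that the lower bound in \eqref{two}, the exponent $3L$, and the $C^{1,1}$ regularity in Theorem \ref{smooth}\,(i) are all optimal.

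\begin{Prop}\label{ex}
Let $\Omega^+(0)=B_1(0)$, $\Sigma(0)=\p B_1(0)$, $\phi^0=d(0,\cdot)$, and let $\eta,\omega$ be as in {\rm(H3)} with $r_*\le1/4$. For every $L>0$, each of the following occurs for some ball $\Omega$ and some $v$ satisfying {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[\rm(a)] The field $v$ is smooth and vanishes on $\Sigma(0)$, and $\tau\equiv1$, but $\rho(t)=e^{-Lt}$. For $t>0$, we have $\phi<d$ where $|x|<1-e^{-Lt}$, and $\phi(t,\cdot)$ is not differentiable where $|x|=1-e^{-Lt}$.
\item[\rm(b)] For given $T,\ep>0$, the field $v$ is smooth and satisfies {\rm(H4)} with $k_0=1$ and $M\equiv\ep$, and $\rho(t)\le\tau(t)\le e^{-3Lt}$ on $[0,T]$.
\item[\rm(c)] For given $\alpha\in(0,1)$, the field $v$ is $C^{1,\alpha}$ and $\Sigma(t)=\Sigma(0)$ at all integer times, but $\rho(t)=0$ for every $t>0$.
\end{itemize}
\end{Prop}

We now drop (H3) and (H4) and state the global result.

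\begin{Thm}\label{global}
Let $\eta(r)=(1-r)_+$, and suppose that for some $\kappa\ge0$,
\begin{equation}\label{omega}
\omega(\theta)\ge(L+\kappa)\sqrt{1-\theta^2}\quad(\theta\le1),\qquad
\omega(\theta)\le-\kappa\sqrt{1-\theta^{-2}}\quad(\theta\ge1).
\end{equation}
\begin{itemize}
\item[\rm(i)] The function $d$ is a viscosity solution of \eqref{HJ} with $\phi^0=d(0,\cdot)$.
\item[\rm(ii)] Let $\beta\ge0$ and $b(t):=\cosh((\beta-\kappa t)_+)$. If a viscosity solution $\phi$ of \eqref{HJ} satisfies
\begin{equation}\label{squeeze}
\frac{|d(t,x)|}{b(t)}\le|\phi(t,x)|\le b(t)|d(t,x)|\qquad(\forall\,x\in\Omega)
\end{equation}
at $t=0$, then it satisfies \eqref{squeeze} for all $t\ge0$.
\end{itemize}
\end{Thm}

Together with Proposition \ref{wp}, this gives:

\begin{Cor}[justification of Claim A]\label{cor}
Under the hypotheses of Theorem \ref{global}, and in particular for \eqref{VE3}, $d$ is the unique viscosity solution with initial data $d(0,\cdot)$. If $\kappa>0$ and $C^{-1}|d(0,\cdot)|\le|\phi^0|\le C|d(0,\cdot)|$ for some $C\ge1$, then every viscosity solution satisfies
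\[
\phi(t,\cdot)=d(t,\cdot)\quad\mbox{on }\bar\Omega\qquad(\forall\,t\ge\kappa^{-1}\operatorname{arcosh}C).
\]
\end{Cor}

\noindent The condition on $\phi^0$ is also necessary for $d$ to be reached in finite time: if $\phi(t,\cdot)=d(t,\cdot)$, Proposition \ref{wp} yields it with $C=e^{(\Lambda+L)t}$. Finally, the source term in \eqref{VE3} cannot be reduced, whichever regularization $\eta$ is chosen.

\begin{Thm}\label{minimal}
Let $\Omega=\R^N$ and fix $L,\eta,\omega$. Suppose that $d$ solves the PDE in \eqref{HJ} in the viscosity sense whenever $v$ is smooth and satisfies {\rm(H1)} and $\Sigma(0)$ is a smooth compact hypersurface. Then $\omega(1)=0$ and $\omega(\theta)\ge L\sqrt{1-\theta^2}$ for all $\theta\in[0,1]$.
\end{Thm}

\section{Proof of main results}

Since $|p||R(p)|\le1$, the continuous function $H$ satisfies
\begin{equation}\label{Hprop}
\begin{aligned}
&|H(t,x,p,u)-H(t,x',p,u')|\le L|p||x-x'|+\Lambda|u-u'|,\\
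&H(t,x,p,0)=v(t,x)\cdot p,\qquad H(t,x,-p,-u)=-H(t,x,p,u).
\end{aligned}
\end{equation}
By the last identity, $\phi\mapsto-\phi$ preserves the equation and exchanges the two phases. We call this {\it symmetry}. We shall use the following form of the standard comparison principle, whose proof is recalled in the Appendix.

\begin{Lemma}\label{comp}
Let $Q$ be a bounded, relatively open subset of $[s,T]\times\R^N$. Let $u$ be upper semicontinuous and $w$ lower semicontinuous on $\bar Q$. Suppose that they are a viscosity subsolution and supersolution, respectively, of the PDE in \eqref{HJ} in $Q\cap\{s<t<T\}$. If $u\le w$ on $\bar Q\setminus Q$ and on $\bar Q\cap\{t=s\}$, then $u\le w$ on $Q\cap\{t<T\}$.
\end{Lemma}

We have $d(t,x)=\dist(x,\R^N\setminus\Omega^+(t))-\dist(x,\R^N\setminus\Omega^-(t))$. This function is $1$-Lipschitz in $x$ and, as $v$ is locally bounded, locally Lipschitz in $(t,x)$. The next lemma is an instance of Danskin's formula \cite{Dan}. One-sided viscosity inequalities for $d$, such as the one that follows from its first assertion, are familiar from \cite{BSS}.

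\begin{Lemma}\label{jets}
Let $t>0$, $x\in\Omega^+(t)$ and
\[
S:=\big\{\big(-v(t,x-d(t,x)n)\cdot n,\ n\big)\ \big|\ |n|=1,\ x-d(t,x)n\in Z(t)\big\}.
\]
Let $\varphi$ be $C^1$ and ${\rm D}:=(\p_t,\nabla)$. If $d-\varphi$ has a local minimum at $(t,x)$, then ${\rm D}\varphi(t,x)\in S$. If it has a local maximum, then ${\rm D}\varphi(t,x)$ belongs to the convex hull of $S$.
\end{Lemma}

\begin{proof}
Near $P=(t,x)$, $d$ is the minimum of the functions $g_y(t',x'):=|x'-X(t',t,y)|$ over $y$ in a compact subset of $Z(t)$. The derivative ${\rm D}g_y$ is jointly continuous, and $S$ consists of the vectors ${\rm D}g_y(P)$ with $g_y(P)=d(P)$. A function touching $d$ from below at $P$ also touches these $g_y$, which gives the first assertion.

For $e\in\R^{1+N}$ and $h_j\downarrow0$, choose minimizers $y_j$ at $P+h_je$. A subsequence converges to a minimizer $y$ at $P$, and along it
\[
d(P+h_je)-d(P)\ge g_{y_j}(P+h_je)-g_{y_j}(P)=h_j\,e\cdot{\rm D}g_y(P)+o(h_j).
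\]
At a local maximum of $d-\varphi$, we therefore have $e\cdot{\rm D}\varphi(P)\ge\min_{q\in S}e\cdot q$ for every $e$. Since $S$ is compact, the separation theorem gives the second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{tube}}

We first check that $d$ is a classical solution in the tube.

\begin{Lemma}\label{dC1}
If $\dist(x,\Sigma(t))<\tau(t)$, then $x=y+d(t,x)\nu$, where $y$ is the unique nearest point of $\Sigma(t)$ and $\nu=\nabla d(t,x)$ is the vector in \eqref{balls}. If $ce^{-Lt}\le\tau(t)$ on $[0,T]$, then $d$ is a $C^1$-solution of \eqref{VE1} on $\Theta_{c,T}$.
\end{Lemma}

\begin{proof}
Let $y\in\Sigma(t)$ be nearest to $x$, let $|x-y|<r\le\tau(t)$, and take $\nu$ from \eqref{balls}. If $x-y$ were not parallel to $\nu$, the ball $B_{|x-y|}(x)$ would contain points of both phases arbitrarily near $y$. It would then meet $\Sigma(t)$, which is impossible. So $x=y+\sigma\nu$ with $|\sigma|<r$. As $d(t,y\pm r\nu)=\pm r$, we have
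\[
r-|z-y-r\nu|\le d(t,z)\le|z-y+r\nu|-r\qquad(\forall\,z).
\]
Both bounds have value $\sigma$ and gradient $\nu$ at $z=x$. Hence $d(t,x)=\sigma$ and $\nabla d(t,x)=\nu$, and $y$ is unique.

This also shows that $(y,\nu)$ is determined by the closed conditions $|\nu|=1$, $x=y+d(t,x)\nu$ and $d(t,y\pm r\nu)=\pm r$. In $\Theta_{c,T}$ the number $r$ can be chosen locally constant, so $(y,\nu)$ is continuous in $(t,x)$. Where $d$ is differentiable in $(t,x)$, we have $\p_td=-v(t,y)\cdot\nu$. Off the interface this follows from Lemma \ref{jets} and symmetry, and on it from $d(t',X(t',t,y))=0$. Thus the weak derivatives of the locally Lipschitz function $d$ are continuous, and \eqref{VE1} holds.
\end{proof}

The next lemma uses the penalization by level sets of the classical solution from \cite{BFS,BS}. The new ingredient is \eqref{key}, which gives the optimal rate $L$.

\begin{Lemma}\label{local}
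Assume {\rm(H3)}. Let $\psi$ be a $C^1$-solution of \eqref{VE2} on a relatively open set $O\subset[0,T]\times\Omega$, with $|\nabla\psi|\ge2\sqrt{r_*}$ and $\psi=\phi^0$ at $t=0$. Let $c>0$ and suppose that $K:=\{(t,x)\in O\,|\,e^{Lt}|\psi|\le c\}$ is compact. Then $\phi=\psi$ at all points of $O$ where $e^{Lt}|\psi|<c$.
\end{Lemma}

\begin{proof}
For $|p|\ge2\sqrt{r_*}$ and $\theta\in\R$, put $\gamma:=\theta p\cdot R(\theta p)\in[0,1]$. Then $\theta R(\theta p)=\gamma p/|p|^2$ and $R(p)=p/|p|^2$, so
\begin{equation}\label{key}
|H(t,x,\theta p,u)-\theta H(t,x,p,u)|\le L|u||\gamma-\theta|\le L|u||1-\theta|.
\end{equation}
The last step holds because $\gamma=1$ for $\theta\ge1/2$, while $\max\{|\theta|,1-\theta\}=1-\theta$ for $\theta<1/2$.

Set $\zeta:=e^{Lt}\psi$ and suppose that $\phi>\psi$ at a point $P$ with $|\zeta(P)|<c$. By continuity we may assume that $t<T$ at $P$. Choose an even $C^1$-function $h\ge0$, nondecreasing on $[0,\infty)$, with $h(\zeta(P))=0$ and $h(c)>\max_K|\phi-\psi|$. For small $\ep>0$, the function
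\[
e^{-Lt}(\phi-\psi)-h(\zeta)-\frac{\ep}{T-t}
\]
has a positive maximum $m$ on $K\cap\{t<T\}$. At a maximum point we have $t>0$, $|\zeta|<c$ and $\phi>\psi$. There, $\varphi:=\psi+e^{Lt}(h(\zeta)+\frac{\ep}{T-t}+m)$ touches $\phi$ from above. With $\theta:=1+e^{2Lt}h'(\zeta)$, we have $(\theta-1)\psi\ge0$, and hence
\[
\nabla\varphi=\theta\nabla\psi,\qquad\p_t\varphi>\theta\p_t\psi+L|\theta-1||\psi|+L(\phi-\psi).
\]
By \eqref{Hprop} with $\Lambda=L$ and by \eqref{key},
\[
H(t,x,\nabla\varphi,\phi)\ge\theta H(t,x,\nabla\psi,\psi)-L|\theta-1||\psi|-L(\phi-\psi).
\]
Adding gives $\p_t\varphi+H(t,x,\nabla\varphi,\phi)>0$, contrary to the subsolution property. The case $\phi<\psi$ is excluded by symmetry.
\end{proof}

Part (i) follows from Lemma \ref{dC1} and Lemma \ref{local}, applied with $\psi=d$, $O=\Theta_{c,T}$ and any constant smaller than $c$.

For (ii) we compare with cones, an idea familiar from the infinity Laplacian \cite{CEG}. For $a\ge\sqrt{r_*}$, the moving cone $u=a|x-X(t,s,y)|$ satisfies $x-uR(\nabla u)=X(t,s,y)$. It is therefore a classical solution away from its vertex. Since $\phi=0$ on $\p\Omega^+(t)$, Lemma \ref{comp} gives, for $a\ge1/2$, $y\notin\Omega^+(s)$ and $t\ge s$,
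\begin{equation}\label{cone}
\phi(s,\cdot)\le a|\cdot-y|\mbox{ on }\Omega^+(s)\ \Longrightarrow\ \phi(t,\cdot)\le a|\cdot-X(t,s,y)|\mbox{ on }\Omega^+(t).
\end{equation}
Taking $a=1$, $s=0$ and $y\in Z(0)$, and using symmetry, we obtain $|\phi|\le|d|$ for all time.

Let $0<r<\rho(t)$ and $y\in\Sigma(t)$. By Peano's theorem, there is an integral curve $\gamma:[-r,r]\to\overline{B_r(y)}$ of $\nabla\phi(t,\cdot)$ with $\gamma(0)=y$. It has unit speed and $\phi(t,\gamma(\sigma))=\sigma$. As $\phi(t,\cdot)$ is $1$-Lipschitz on this ball, the curve is a segment $\gamma(\sigma)=y+\sigma\nu$. From $|\phi|\le|d|$ we get
\[
\phi(t,y+\sigma\nu)=d(t,y+\sigma\nu)=\sigma\qquad(|\sigma|\le r).
\]
Fix $s\le t$. For $0<\ep<r$, put
\[
E:=e^{-L(t-s)},\qquad a:=\frac r{r+\ep}>\frac12,\qquad z_\ep:=X(s,t,y-\ep\nu).
\]
Since $B_\ep(y-\ep\nu)\subset\Omega^-(t)$, we have $B_{\ep E}(z_\ep)\subset\Omega^-(s)$. There is a point $x_\ep\in\Omega^+(s)$ with $\phi(s,x_\ep)\ge a|x_\ep-z_\ep|$. Otherwise, by compactness of $\overline{\Omega^+(s)}$, \eqref{cone} would apply with vertex $z_\ep$ and a slope smaller than $a$, giving $\phi(t,y+r\nu)<r$. The balls $B_{d(s,x_\ep)}(x_\ep)$ and $B_{\ep E}(z_\ep)$ are disjoint, so
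\[
d(s,x_\ep)\ge a|x_\ep-z_\ep|\ge a\big(d(s,x_\ep)+\ep E\big).
\]
It follows that $d(s,x_\ep)\ge a\ep E/(1-a)=rE$.

Let $x^+$ be a limit point of $x_\ep$ as $\ep\to0$, and put $z:=X(s,t,y)\in\Sigma(s)$. Then $d(s,x^+)=|x^+-z|\ge rE$. Thus $\Omega^+(s)$ contains a ball of radius $rE$ with $z$ on its boundary. By symmetry, so does $\Omega^-(s)$. The two balls are disjoint, and hence tangent at $z$. Since $z$ ranges over all of $\Sigma(s)$, we conclude that $\tau(s)\ge rE$. This proves (ii).

Finally, \eqref{two} follows from (ii) and from (i) with $T=t$ and $c=\inf_{s\le t}e^{Ls}\tau(s)$, the lower bound being trivial if $c=0$. \qed

\subsection{Proof of Theorem \ref{smooth}}

{\bf Step 1.} {\it Proof of {\rm(i)}.} We propagate along the flow the two-point quotient in Federer's characterization of the reach \cite[Theorem 4.18]{Fed}. For $y_0\in U$ and a unit vector $n_0$, define
\begin{equation}\label{lift}
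y:=X(t,0,y_0),\quad A:=\nabla v(t,y),\quad\mu'=-A^\tra\mu,\quad\mu(0)=n_0,\quad n:=\frac{\mu}{|\mu|}.
\end{equation}
Then $e^{-Lt}\le|\mu|\le e^{Lt}$ and $n'=-A^\tra n+(n\cdot An)n$.

Take $y_0\in\Sigma(0)$ and let $n_0$ be the vector in \eqref{balls}. For any other trajectory $z(t)$ in $\bar\Omega$, put $e:=z-y$ and $q:=2n\cdot e/|e|^2$. Then
\[
q'=\frac{2n\cdot(e'-Ae)}{|e|^2}+\Big(n\cdot An-\frac{2e\cdot e'}{|e|^2}\Big)q,\qquad\mbox{so}\quad|q'|\le M+3L|q|.
\]
The inequality $q>k$ is equivalent to $z\in B_{1/k}(y+n/k)$. If $z(0)\notin\Omega^+(0)$, then $q(0)\le k_0$, and Gronwall's inequality gives $q(t)\le k(t)$. Hence the ball $B_{1/k}(y+n/k)$ avoids $\bar\Omega\setminus\Omega^+(t)$. It is connected, meets $\Omega$ and avoids $\p\Omega$, so it lies in $\Omega^+(t)$. Applying the same argument to $-q$, we obtain \eqref{balls} with $r=1/k(t)$ and $\nu=n$.

Since $e^{Lt}/k(t)$ is decreasing, Theorem \ref{tube}\,(i) applies with $c=e^{LT}/k(T)$ for every $T>0$. This proves (i).

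\medskip
{\bf Step 2.} {\it Explicit characteristics.} For $\xi\in U$, set
\[
a:=|\nabla\phi^0(\xi)|,\quad n_0:=\nabla\phi^0(\xi)/a,\quad r_0:=\phi^0(\xi)/a,\quad y_0:=\xi-r_0n_0 .
\]
The derivatives of $n_0$ and $\log a$ have norm at most $k_0$. Let $\xi=z+\sigma\nu$ be as in Lemma \ref{dC1}, with $|\sigma|<1/(2k_0)$. We have $n_0(z)=\nu$. On the segment from $z$ to $\xi$, it follows that $n_0\cdot\nu\ge7/8$ and $a\ge e^{-1/2}a(\xi)$. Integration gives $|r_0(\xi)|\ge|\sigma|/2$. Consequently, the open set
\[
D:=\{\xi\in\Sigma_{1/(2k_0)}(0)\,|\,|r_0(\xi)|<1/(2k_0)\}
\]
has the property that
\begin{equation}\label{cpt}
\{\xi\in D\,|\,|r_0(\xi)|\le1/(16k_0)\}\ \mbox{ is compact.}
\end{equation}
For $\xi\in D$ we have $y_0\in U$. With \eqref{lift}, define the following functions of $(t,\xi)$:
\begin{equation}\label{formula}
r:=\frac{r_0}{|\mu|},\qquad x:=y+rn,\qquad\Phi:=ar,\qquad p:=an .
\end{equation}
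They are $C^1$, and $(x,\Phi,p)=(\xi,\phi^0(\xi),\nabla\phi^0(\xi))$ at $t=0$. The solution will be given by $\psi(t,x)=\Phi$.

Write $\delta$ for differentiation in $\xi$ in a direction $\delta\xi$. Since $(\delta y)'=A\delta y$, the product $\mu\cdot\delta y$ is constant in time. Its initial value is $n_0\cdot\delta\xi-\delta r_0=r_0\,\delta a/a$. Therefore
\begin{equation}\label{ny}
n\cdot\delta y=r\,\delta a/a .
\end{equation}
Using $n\cdot\delta n=n\cdot n'=0$, we deduce that
\begin{equation}\label{contact}
\delta\Phi=p\cdot\delta x,\qquad\Phi'=p\cdot x'-v(t,y)\cdot p,\qquad y=x-\Phi p/|p|^2 .
\end{equation}

{\bf Step 3.} {\it Estimates on $W:=\{(t,\xi)\in[0,\infty)\times D\,|\,16k(t)|r(t,\xi)|<1\}$.} By (H4) and polarization, $|\delta A|\le M|\delta y|$. The vector $w:=\delta\mu/|\mu|$ solves
\[
w'=-A^\tra w+(n\cdot An)w-(\delta A)^\tra n,\qquad w(0)=\delta n_0 .
\]
Hence
\[
|\delta n|\le|w|\le G:=k_0e^{2Lt}|\delta\xi|+\int_0^te^{2L(t-s)}M(s)|\delta y(s)|\,{\rm d}s .
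\]
The quantities $|\delta n_0|$ and $|\delta a|/a$ are at most $k_0|\delta\xi|\le G$. In particular, $|n\cdot\delta y|\le|r|G$ by \eqref{ny}.

Put $\lambda:=\delta r_0/|\mu|$. Differentiating $x=y+r_0\mu/|\mu|^2$ gives
\[
\delta x=\delta y+\lambda n+r\big(w-2(n\cdot w)n\big).
\]
Splitting $\delta y$ into its components orthogonal and parallel to $n$, we find
\[
|\delta y|+|\lambda|\le\sqrt2\,|\delta y+\lambda n|+2|n\cdot\delta y|\le\sqrt2\,|\delta x|+(2+\sqrt2)|r|G .
\]
On the other hand, $|\delta y(s)|\le e^{L(t-s)}|\delta y(t)|$, and $\xi=y_0+r_0n_0$ gives
\[
|\delta\xi|\le e^{Lt}\big(|\delta y|+|\lambda|+|r|G\big).
\]
Inserting these bounds in the definition of $G$, we obtain
\[
G\le k(t)\big(|\delta y|+|\lambda|+|r|G\big)\le\sqrt2\,k(t)|\delta x|+(3+\sqrt2)k(t)|r|G .
\]
On $W$ this implies $G\le2k(t)|\delta x|$. Since $\delta r=n\cdot\delta x-n\cdot\delta y$ and $|\delta p|\le\sqrt2\,aG$, we conclude that
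\begin{equation}\label{est}
\max\{k_0|\delta\xi|,|\delta n|\}\le2k|\delta x|,\qquad|\delta p|\le3ka|\delta x|,\qquad|\delta r-n\cdot\delta x|\le\tfrac18|\delta x| .
\end{equation}
In particular, $\Psi(t,\xi):=(t,x(t,\xi))$ is a local $C^1$-diffeomorphism from $W$ into $[0,\infty)\times\R^N$.

\medskip
{\bf Step 4.} {\it Construction of $\psi$.} For $(t,x)\in\Theta$, write $x=z+\sigma\nu$ as in Lemma \ref{dC1}, where $\sigma=d(t,x)$. We have $\Psi(t,X(0,t,z))=(t,z)$, and at this preimage $r=0$ and $n=\nu$ by Step 1. Starting there, lift the segment from $(t,z)$ to $(t,x)$ through $\Psi|_W$. Along the lift, \eqref{est} gives
\[
|r|\le\tfrac98|\sigma|<\frac1{16k(t)},\qquad|r_0|\le e^{Lt}|r|\le\frac1{16k_0}.
\]
By \eqref{cpt}, the lift stays in a compact subset of $W$. It therefore exists over the whole segment. Denote its end point by $(t,\Xi(t,x))$.

The segment and the starting point of the lift depend continuously on $(t,x)$, by Lemma \ref{dC1}. Covering a lift by finitely many open sets on which $\Psi$ is a diffeomorphism, we see that $\Xi$ is continuous. Hence $(t,\Xi)$ locally coincides with a local inverse of $\Psi$ and is $C^1$. Also $\Xi(0,x)=x$.

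Define $\psi(t,x):=\Phi(t,\Xi(t,x))$. By \eqref{contact}, $\nabla\psi=p$ and $\p_t\psi=-v(t,y)\cdot p$, and $\psi$ solves \eqref{VE2}. These formulas give the stated regularity and $|\nabla\psi|=|\nabla\phi^0(\Xi)|$. The Hessian bound is contained in \eqref{est}.

Along the lift, $|n-\nu|\le2k|\sigma|\le1/9$. The derivative of $r$ in the direction $\nu$ is thus at least $1-\frac19-\frac18>\frac34$. So $\psi$ has the sign of $d$, and
\[
\tfrac34a_-|d|\le|\psi|\le\tfrac98a_+|d|\quad\mbox{on }\Theta .
\]
Fix $T>0$ and $0<c<a_-e^{LT}/(24k(T))$. By the lower bound and the monotonicity of $e^{Lt}/k(t)$, the set $\{(t,x)\in\Theta\,|\,t\le T,\ e^{Lt}|\psi|\le c\}$ is compact. If $2\sqrt{r_*}\le a_-$, Lemma \ref{local} shows that $\phi=\psi$ at time $T$ wherever $|\psi|<a_-/(24k(T))$. By the upper bound, this includes all points within distance less than $a_-/(27a_+k(T))$ of $\Sigma(T)$. \qed

\subsection{Proof of Proposition \ref{ex}}

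If $g(0)=0$ and $|g'|\le1$, the map $x\mapsto g(|x|)x/|x|$ is $1$-Lipschitz, because its derivative is symmetric with eigenvalues $g'(|x|)$ and $g(|x|)/|x|$.

(a) Let $\Omega=B_4(0)$ and $v(x):=-Lg(|x|)x/|x|$, where $g\in C_c^\infty((0,4))$, $|g'|\le1$, and $g(s)=s-1$ near $s=1$. The interface is at rest and $\tau\equiv1$. By Theorem \ref{tube}, $\phi(t,\cdot)=d(t,\cdot)$ on $\Sigma_{e^{-Lt}}(t)$.

Let $|n|=1$ and let $\ep>0$ be small. Then $X(t,0,(1+\ep)n)=(1+\ep e^{-Lt})n$, and
\[
\phi^0(x)=1-|x|\le\frac{|x-(1+\ep)n|}{1+\ep}\quad\mbox{on }B_1(0).
\]
Hence \eqref{cone} gives
\[
\phi(t,(1-\sigma)n)\le\frac{\sigma+\ep e^{-Lt}}{1+\ep}\qquad(0<\sigma\le1).
\]
The right-hand side equals $\sigma$ at $\sigma=e^{-Lt}$ and has slope less than $1$. The left-hand side equals $\sigma$ for $\sigma\le e^{-Lt}$. All assertions follow.

(b) Take $g\in C_c^\infty([0,3))$ with $|g'|\le1$ and $g(s)=s$ on $[0,1]$. Let $J:={\rm diag}(1,-1,0,\dots,0)$, $\Omega=B_{3\ell}(0)$ and $v(x):=L\ell\,g(|x|/\ell)Jx/|x|$. Then $|\nabla^2v|=O(1/\ell)$, so (H4) holds with $M\equiv\ep$ for large $\ell>e^{LT}$. For $t\le T$, the interface is an ellipsoid with semi-axes $e^{Lt},e^{-Lt},1,\dots,1$. It has a principal curvature $e^{3Lt}$ at $e^{Lt}e_1$. Thus $\tau(t)\le e^{-3Lt}$, and $\rho\le\tau$ by Theorem \ref{tube}\,(ii).

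(c) Let $\Omega=B_4(0)$ and $v:=\ep\cos(\pi t)\chi(x)|x_1|^{1+\alpha}e_2$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ on $B_2(0)$ and $\ep>0$ is small. The flow map is the identity at integer times. Near $e_2$, the section of $\Sigma(s)$ by the $(x_1,x_2)$-plane is the curve
\[
x_2=\sqrt{1-x_1^2}+\ep\pi^{-1}\sin(\pi s)|x_1|^{1+\alpha}.
\]
For $0<s<1$, no ball in $\Omega^-(s)$ touches it at $e_2$, so $\tau(s)=0$. Theorem \ref{tube}\,(ii) gives $\rho(t)=0$ for all $t>0$. \qed

\subsection{Proof of Theorem \ref{global}}

Here $R(p)=p$ for $|p|\le1$ and $R(p)=p/|p|^2$ for $|p|\ge1$, and \eqref{omega} implies $\omega(1)=0$. The functions $b$ and $a:=1/b$ are $C^1$, with
\[
b'=-\kappa\sqrt{b^2-1},\qquad a'=\kappa a\sqrt{1-a^2}.
\]

{\bf Step 1.} {\it The function $a(t)d(t,x)$ is a viscosity subsolution in the positive phase.} Let $\varphi$ touch $ad$ from above at $(t,x)$, where $t>0$ and $x\in\Omega^+(t)$. Apply Lemma \ref{jets} to $\varphi/a$. There are finitely many unit vectors $n_i$ and weights $\lambda_i\ge0$ with sum $1$ such that, with $\bar n:=\sum\lambda_in_i$,
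\[
p:=\nabla\varphi=a\bar n,\qquad\p_t\varphi=a'd-a\sum_i\lambda_i\,v(t,x-dn_i)\cdot n_i .
\]
Since $|p|\le a\le1$, we obtain
\begin{align*}
&\p_t\varphi+H(t,x,p,ad)\\
&\quad=a'd+a\sum_i\lambda_i\big\{v(t,x-a^2d\bar n)-v(t,x-dn_i)\big\}\cdot n_i-ad\,\omega(|p|)\\
&\quad\le a'd+ad\Big\{L\sum_i\lambda_i|n_i-a^2\bar n|-\omega(|p|)\Big\}.
\end{align*}
By the Cauchy-Schwarz inequality,
\[
\Big(\sum_i\lambda_i|n_i-a^2\bar n|\Big)^2\le1-2a^2|\bar n|^2+a^4|\bar n|^2\le1-|p|^2 .
\]
Thus \eqref{omega} gives
\[
\p_t\varphi+H(t,x,p,ad)\le d\big(a'-\kappa a\sqrt{1-|p|^2}\big)\le d\big(a'-\kappa a\sqrt{1-a^2}\big)=0 .
\]

{\bf Step 2.} {\it Proof of {\rm(i)}.} In the positive phase, $d$ is a subsolution by Step 1 with $\beta=0$. If $\varphi$ touches $d$ from below there, then ${\rm D}\varphi\in S$ by Lemma \ref{jets}, and the PDE holds with equality because $\omega(1)=0$. Symmetry covers the negative phase.

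Suppose that $d-\varphi$ has a local extremum at $(t,x)$ with $x\in\Sigma(t)$. Since $d$ vanishes along the trajectory through this point, $s\mapsto\varphi(s,X(s,t,x))$ has a local extremum at $s=t$. Hence $\p_t\varphi+v\cdot\nabla\varphi=0$, which is the PDE when $d=0$.

\medskip
{\bf Step 3.} {\it The lower bound in \eqref{squeeze}.} By symmetry, it suffices to prove both bounds in the positive phase. By Proposition \ref{wp}, $\phi$ is positive there and vanishes on $\p\Omega^+(t)$. For $j\in{\mathbb N}$, put
\[
O_j(t):=X(t,0,\Omega^+(0)\cap B_j(0)),\qquad d_j(t,x):=\dist(x,\R^N\setminus O_j(t)).
\]
Step 1 applies to any transported open set, so $ad_j$ is a subsolution in $\{x\in O_j(t)\}$. It is at most $\phi$ at $t=0$, and it vanishes on $\p O_j(t)$. Lemma \ref{comp} gives $ad_j\le\phi$ in this set. For fixed $(t,x)$ in the positive phase, $d_j(t,x)=d(t,x)$ once $j$ is large. Therefore $ad\le\phi$.

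\medskip
{\bf Step 4.} {\it The upper bound in \eqref{squeeze}.} To avoid a growth condition, we bend the cones so that they blow up at a finite distance. Fix $y_0\in Z(0)$ and $\ep>0$. Put $y:=X(t,0,y_0)$, $r:=|x-y|$, $n:=(x-y)/r$, $E:=\ep e^{Lt}$, and
\[
w(t,x):=\frac{b\,r}{1-Er}\qquad(Er<1).
\]
For $r>0$ we have $\nabla w=\theta n$ with $\theta:=b/(1-Er)^2\ge b\ge1$. Moreover,
\[
x-wR(\nabla w)=y+Er^2n,\qquad\p_tw=\frac{b'}bw+\theta LEr^2-\theta\,v(t,y)\cdot n .
\]
By (H1) and \eqref{omega},
\[
\p_tw+H(t,x,\nabla w,w)\ge\Big(\frac{b'}b-\omega(\theta)\Big)w\ge\kappa\Big(\sqrt{1-\theta^{-2}}-\sqrt{1-b^{-2}}\Big)w\ge0 .
\]
Fix $T>0$ and consider $Q:=\{(t,x)\,|\,0\le t\le T,\ x\in\Omega^+(t),\ Er<\lambda\}$ with $\lambda<1$. We have $\phi\le w$ at $t=0$ and on $\p\Omega^+(t)$. Since $\phi$ is bounded on the compact set $\{0\le t\le T,\ x\in\bar\Omega,\ Er\le1\}$, we also have $\phi\le w$ where $Er=\lambda$, provided that $\lambda$ is close to $1$. Lemma \ref{comp} gives $\phi\le w$ in $Q$. Letting $\lambda\to1$ and then $\ep\to0$, we find
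\[
\phi(t,x)\le b(t)|x-X(t,0,y_0)|\qquad(x\in\Omega^+(t)).
\]
The infimum over $y_0\in Z(0)$ yields $\phi\le bd$. \qed

\subsection{Proof of Theorem \ref{minimal}}

Taking $v=0$ and a point where $d$ is smooth and nonzero, we get $\omega(1)=0$. Now let $\theta\in[0,1)$, $s:=\sqrt{1-\theta^2}$ and $n_\pm:=\theta e_1\pm se_2$. Let $\Omega^-(0)$ be the union of the two balls $B_\ep(-(1+\ep)n_\pm)$, with $\ep$ so small that their closures are disjoint. Let $\Omega^+(0)$ be the exterior of these balls.

For a smooth $L$-Lipschitz field $V$, take $v(t,x):=\cos(\pi t)V(x)$. Then $X(2,0,\cdot)$ is the identity and $v(2,\cdot)=V$. The function
\[
\varphi(t,x):=\tfrac12|x-X(t,2,-n_+)|+\tfrac12|x-X(t,2,-n_-)|
\]
touches $d$ from above at $(t,x)=(2,0)$, where $d=1$ and $\nabla\varphi=\theta e_1$. The subsolution inequality reads
\[
\omega(\theta)\ge V(-R(\theta e_1))\cdot\theta e_1-\tfrac12V(-n_+)\cdot n_+-\tfrac12V(-n_-)\cdot n_- .
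\]
By mollification, it holds for every $L$-Lipschitz $V$. Choose
\[
V(x):=L\big(-\theta|x_2|e_1+sx_2e_2\big).
\]
This field is $L$-Lipschitz, vanishes on the $x_1$-axis, and satisfies $V(-n_\pm)=-Lsn_\pm$. Hence $\omega(\theta)\ge Ls$. \qed

\section{Conclusion}

For a material interface in a Lipschitz flow, the signed distance property of the velocity extension method can now be summarized as follows.
\begin{itemize}
\item[(1)] The equation of \cite{BS}, started from $d$, gives a $C^1$ signed distance function near the interface exactly as long as the reach stays bounded below. Once this property is lost, it is not recovered, even if the interface becomes smooth again.
\item[(2)] For uniformly $C^{1,1}$ fields and an initial interface of positive reach, the tube has width at least $ce^{-3Lt}$. The exponent cannot be lowered, and $C^{1,1}$ cannot be replaced by $C^{1,\alpha}$ with $\alpha<1$.
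\item[(3)] The corrected equation \eqref{VE3} gives $d$ in the whole domain, for every interface, and its source term is minimal. In particular, no function $\omega$ that is Lipschitz near $1$ can replace the square root.
\item[(4)] With $\kappa>0$ in \eqref{omega}, a single equation performs both transport and reinitialization. For material interfaces, the limit in \cite{HN} is thereby replaced by equality after a finite time.
\end{itemize}
We have not optimized the constants $18$ and $27$ in Theorem \ref{smooth}. In unbounded domains, existence has been proved only for the initial data $d(0,\cdot)$; for other data, Theorem \ref{global} is a statement about every solution that exists.

\appendix
\section*{Appendix}

{\bf Proof of Lemma \ref{comp}.} The functions $\tilde u=e^{-\Lambda t}u$ and $\tilde w=e^{-\Lambda t}w$ are a subsolution and a supersolution for the Hamiltonian
\[
\tilde H(t,x,p,u):=e^{-\Lambda t}H(t,x,e^{\Lambda t}p,e^{\Lambda t}u)+\Lambda u .
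\]
By \eqref{Hprop}, $\tilde H$ is nondecreasing in $u$ and $L|p|$-Lipschitz in $x$. If the assertion fails, then $\tilde u-\tilde w-\lambda/(T-t)$ has a positive maximum for some $\lambda>0$, and all its maximum points lie in $Q\cap\{s<t<T\}$. For small $\ep,\ep'>0$, the function
\[
\tilde u(t,x)-\tilde w(t',x')-\frac{|x-x'|^2}{2\ep}-\frac{|t-t'|^2}{2\ep'}-\frac{\lambda}{T-t}
\]
therefore attains its maximum at a pair of points of this open set, with $\tilde u(t,x)>\tilde w(t',x')$. With $p:=(x-x')/\ep$, the two viscosity inequalities and monotonicity give
\[
\lambda/T^2\le\tilde H(t',x',p,\tilde w(t',x'))-\tilde H(t,x,p,\tilde w(t',x')).
\]
Let $\ep'\to0$ along a subsequence. We obtain $\lambda/T^2\le L|x_\ep-x'_\ep|^2/\ep$ at a maximum point of the same function restricted to $t=t'$. The penalty $|x_\ep-x'_\ep|^2/\ep$ tends to $0$ with $\ep$ \cite[Lemma 3.1]{CIL}, a contradiction. \qed

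\medskip
\noindent{\bf Proof of Proposition \ref{wp}.} By \eqref{Hprop}, $|H(t,x,p,u)-v(t,x)\cdot p|\le\Lambda|u|$. Fix $\xi\in\Omega$ and $\ep>0$. Let $m$ solve $m'=\Lambda|m|$ with $m(0)=\phi^0(\xi)+\ep$, and put
\[
w(t,x):=m(t)+Ce^{(2L+\Lambda)t}|x-X(t,0,\xi)|^2 .
\]
Then $\p_tw+v\cdot\nabla w\ge\Lambda|w|$, so $w$ is a supersolution. Take a ball $B$ centered at $\xi$ with $\bar B\subset\Omega$. For large $C$, Lemma \ref{comp} applies to $\phi$ and $w$ on $\{0\le t\le T,\ x\in X(t,0,B)\}$ and gives $\phi(t,X(t,0,\xi))\le m(t)$. Letting $\ep\to0$ and using symmetry, we obtain the first assertion.

Let $\Omega$ be bounded. As in \cite{BS}, put $f(t,x):=\phi^0(X(0,t,x))$ and
\[
\underline u:=\min\{e^{-\Lambda t}f,e^{\Lambda t}f\},\qquad\overline u:=\max\{e^{-\Lambda t}f,e^{\Lambda t}f\}.
\]
Along trajectories, these continuous functions have derivatives $-\Lambda|\underline u|$ and $\Lambda|\overline u|$. A test function touching either of them has the same derivative along the trajectory at the contact point. Hence $\underline u$ is a subsolution and $\overline u$ is a supersolution. Both take the prescribed initial and boundary values.

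Perron's method \cite[Theorem 3.1]{Ishii} provides a function $\phi$ between them whose upper semicontinuous envelope is a subsolution and whose lower semicontinuous envelope is a supersolution. By Lemma \ref{comp} the envelopes coincide, so $\phi$ is continuous. The same lemma gives uniqueness. \qed

\end{document}
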